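# Optimal Schauder estimates for parabolic $p$-Laplace systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal Hölder exponent for the gradient of bounded weak solutions to
$$\partial_tu-\operatorname{div}\big(a(x,t)(\mu^2+|Du|^2)^{\frac{p-2}2}Du\big)=0,$$
where $p>1$ and $a$ is $\alpha$-Hölder continuous in $x$ and measurable in $t$. For systems, the supremum of the attainable spatial exponents is $\min\{\alpha,\beta_*\}$, where $\beta_*$ is a threshold determined by the model system. The exponent $\alpha$ is attained whenever $\alpha<\beta_*$. For a single equation with $p\ge2$, and for all $p>1$ in the plane, we prove $Du\in C^{\alpha_o,\alpha_o/2}_{\rm loc}$ with the optimal exponent $\alpha_o=\min\{\alpha,\frac1{p-1}\}$, endpoint included. An application to doubly non-linear equations is given.

## 1. Introduction

We study bounded weak solutions $u\colon E_T\to\mathbb R^k$ to
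$$\partial_tu-\operatorname{div}\Big(a(x,t)\big(\mu^2+|Du|^2\big)^{\frac{p-2}2}Du\Big)=0\quad\text{in }E_T=E\times(0,T].\tag{1.1}$$
Here $E\subset\mathbb R^N$ is bounded and open, $N\ge2$, $p>1$ and $\mu\in[0,1]$. The measurable coefficient obeys
$$0<C_o\le a(x,t)\le C_1,\qquad |a(x,t)-a(y,t)|\le C_1|x-y|^\alpha\tag{1.2}$$
for some $\alpha\in(0,1)$. Bögelein, Duzaar, Gianazza, Liao & Scheven [4, Theorem 1.1] proved that $Du\in C^{\alpha_o,\alpha_o/2}_{\rm loc}$ for some $\alpha_o>0$. The exponent produced by their proof is smaller than $\alpha/(2N+4)$. Our aim is to find the optimal one.

The answer involves the **model system**
$$\partial_tw-\operatorname{div}\big(|Dw|^{p-2}Dw\big)=0.\tag{1.3}$$
For $0<\beta\le\frac1{p-1}$ put
$$\theta=2+(2-p)\beta>1,\qquad \tau=\tau(\beta)=\beta/\theta .$$
The function $\tau$ is strictly increasing. The **threshold** $\beta_*=\beta_*(N,k,p)$ is the supremum of those $\beta\in(0,\frac1{p-1})$ for which every bounded weak solution to (1.3) in $B_1\times(-1,0]$ with $Dw(0,0)=0$ satisfies
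$$|Dw(x,t)|=O\big(|x|^\beta+|t|^{\tau(\beta)}\big)\quad\text{as }(x,t)\to(0,0).\tag{1.4}$$
The implied constant may depend on $w$. By [4] we have $\beta_*>0$.

For a compact set $\mathsf K\subset E_T$ and a non-constant solution $u$, we use the same quantities as [4]:
$$\varrho=\tfrac14\min\{1,\operatorname{dist}_{\rm par}(\mathsf K,\partial_{\rm par}E_T)\},\quad \lambda=\frac{\operatorname{osc}_{E_T}u}{\varrho}+\Big(\frac{\operatorname{osc}_{E_T}u}{\varrho}\Big)^{\frac2p}+\mu,\quad R=\min\{1,\lambda^{\frac{p-2}2}\}\varrho .$$

**Theorem 1.1 (Optimal Schauder estimate for systems).** *Let $p>1$ and $k\ge1$.*

*(i) Let $0<\beta<\beta_*$, and set $\alpha_x=\min\{\alpha,\beta\}$ and $\alpha_t=\min\{\frac\alpha2,\tau(\beta)\}$. There is $C=C(N,k,p,C_o,C_1,\alpha,\beta)$ such that every bounded weak solution to (1.1) with (1.2) and $\mu\in[0,1]$ satisfies*
$$|Du(x_1,t_1)-Du(x_2,t_2)|\le C\lambda\bigg[\Big(\frac{|x_1-x_2|}{R}\Big)^{\alpha_x}+\Big(\frac{\lambda^{p-2}|t_1-t_2|}{R^2}\Big)^{\alpha_t}\bigg]\tag{1.5}$$
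*for all $(x_1,t_1),(x_2,t_2)\in\mathsf K$.*

*(ii) For $\mu=0$, the gradient need not be Hölder continuous in $x$ with any exponent above $\min\{\alpha,\beta_*\}$, nor in $t$ with any exponent above $\frac\alpha2$.*

*(iii) $\beta_*(N,k,p)\to1$ as $p\to2$.*

Thus $Du\in C^{\alpha,\alpha/2}_{\rm loc}$, exactly as in the linear theory, whenever $\alpha<\min\{\beta_*,2\tau(\beta_*)\}$. For $p\ge2$ this condition is just $\alpha<\beta_*$. For any given $\alpha\in(0,1)$ it holds when $p$ is close to $2$.

For equations the result becomes explicit. Let $\beta_e=\beta_e(N,p)$ be the supremum of all $\beta>0$ such that every scalar $p$-harmonic function $v$ satisfies $|\nabla v(x)|=O(|x-x_o|^\beta)$ at each of its critical points $x_o$.

**Theorem 1.2 (Optimal Schauder estimate for equations).** *Let $k=1$.*

*(i) For every $p>1$ we have $\beta_*=\min\{\beta_e,\frac1{p-1}\}$.*

*(ii) If $p>2$, then (1.5) also holds for the endpoint $\beta=\frac1{p-1}$. That is, it holds with $\alpha_x=\min\{\alpha,\frac1{p-1}\}$ and $\alpha_t=\min\{\frac\alpha2,\frac1p\}$.*

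*(iii) Suppose that $p\ge2$, or that $N=2$ and $p>1$. Then every bounded weak solution to (1.1) with (1.2) satisfies*
$$\nabla u\in C^{\alpha_o,\alpha_o/2}_{\rm loc}(E_T),\qquad \alpha_o=\min\Big\{\alpha,\frac1{p-1}\Big\}.$$
*More precisely, with $C=C(N,p,C_o,C_1,\alpha)$ independent of $\mu\in[0,1]$,*
$$|\nabla u(x_1,t_1)-\nabla u(x_2,t_2)|\le C\lambda\bigg[\frac{|x_1-x_2|+\sqrt{\lambda^{p-2}|t_1-t_2|}}{R}\bigg]^{\alpha_o}\quad\text{on }\mathsf K.\tag{1.6}$$
*The exponent $\alpha_o$ cannot be increased.*

Gradient Hölder continuity for (1.3) goes back to DiBenedetto & Friedman [7]. Hölder continuous coefficients were treated for $p>\frac{2N}{N+2}$ by Misawa [16] and Kuusi & Mingione [10], and for all $p>1$ in [4]. Antonini [2] extended the scalar theory to Orlicz growth. These works provide some positive exponent. Exponents limited by that of the homogeneous problem appear in [1] for scalar equations with a source term.

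The closest earlier work concerns the scalar model equation with $p>2$. Lee, Lian, Yun & Zhang [13] proved that $\partial_tw$ is locally bounded, which reduces spatial regularity to an elliptic problem on each time slice. Together with the recent solution of the $C^{p'}$-conjecture by Lee & Oh [14], this gives the exponents $\frac1{p-1}$ in $x$ and $\frac1p$ in $t$. See Kim & Yun [9] for a refinement in time, and [19] for time derivative estimates in the singular range. Theorem 1.2 (i) concerns only the model equation and is close to these results; we give an independent proof.

The slice-wise reduction is not available for (1.1), because $\partial_tu$ can be unbounded (Section 6). Parts (ii) and (iii) of Theorem 1.2 use the elliptic results of [8] and of the preprint [14], recalled in Theorem 2.2.

Some questions remain open. For $k>1$ we determine neither the value of $\beta_*$ nor whether it is attained. For $k=1$, $N\ge3$ and $1<p<2$, the spatial exponent $\alpha$ is attained for all $\alpha\in(0,1)$ if and only if $\beta_e\ge1$; we do not decide this elliptic question. Finally, optimality of $\alpha_t$ is claimed only when $\alpha_t=\frac\alpha2$.

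### 1.1. Method of proof

We separate scales at which the gradient is small from those at which the system is uniformly parabolic, following an idea used in [18, 3, 1]. The theorem of [4] supplies the compactness needed in the first regime. In the second regime, linearization recovers the full exponent $\alpha$. This is done in Section 3.

In Section 4 we identify the scalar threshold. A blow-up argument in the spirit of [17] leads to a Liouville theorem for ancient solutions, which we prove by doubling the variables [6].

Section 5 treats the endpoint. Here a fixed multiplicative loss at each scale would destroy the exponent. We avoid it by showing that an approximate Lipschitz constant in time passes from one scale to the next with only a summable additive error. The Bernstein argument behind this step is adapted from [13]. A reduction to points with non-small gradient also appears in [15].

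## 2. Preliminaries and notation

### 2.1. Notation

We write $z=(x,t)$, $p'=\frac p{p-1}$ and $\mathbf A_\mu(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}2}\xi$. Cylinders are denoted by
$$Q^{(\Lambda)}_r(z_o)=B_r(x_o)\times(t_o-\Lambda^{2-p}r^2,t_o].$$
We omit $\Lambda=1$ and $z_o=0$. The parabolic distance is $|x-x'|+\sqrt{|t-t'|}$, and $[f]_{\sigma;Q}$ is the $\sigma$-Hölder seminorm with respect to it. The mean of $f$ over $Q$ is $(f)_Q$.

A weak solution is a distributional solution in $C([0,T];L^2)\cap L^p(0,T;W^{1,p})$. On auxiliary cylinders these conditions are required only locally, up to and including the top time.

### 2.2. Known results

**Theorem 2.1** ([4, Theorem 1.1]). *There are $C>0$ and $\alpha_o\in(0,1)$, depending on $N,k,p,C_o,C_1,\alpha$, with the following property. Every bounded weak solution to (1.1) with (1.2) satisfies $\sup_{\mathsf K}|Du|\le C\lambda$ and the estimate (1.6) for $Du$ with this exponent.*

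Because of the gradient bound, the exponent may be decreased. Once $\alpha_o|p-2|\le2$, the right-hand side of (1.6) is non-decreasing in $\lambda$. Hence a bound for $\operatorname{osc}u$ gives a local bound for the Hölder norm of $Du$, uniformly in $\mu$.

**Theorem 2.2.** *Let $p>2$.*

*(a) ([14, Theorem 1.2]) There is $b>\frac1{p-1}$ such that every scalar $p$-harmonic function belongs to $C^{1,b}_{\rm loc}$.*

*(b) ([8]) If $N=2$, one can take $b=\frac16\big(1+s+\sqrt{1+14s+s^2}\big)$, where $s=\frac1{p-1}$.*

### 2.3. Normalized solutions

For $\kappa\in[0,\frac12]$, let $\mathcal S(\kappa)$ be the class of weak solutions to (1.1) in $Q_1$, each taken with its own $\mu\in[0,1]$ and $a$, such that
$$u(0)=0,\qquad |Du|\le1,\qquad a(0,t)=1,\qquad |a(x,t)-a(y,t)|\le\kappa|x-y|^\alpha .$$
Let $\mathcal M$ consist of the elements of $\mathcal S(0)$ with $\mu=0$. We write
$$\ell(u)=\mu+|Du(0)|.$$
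The point values are meaningful by the next lemma.

**Lemma 2.3.** *There is $\gamma\in(0,1)$ such that every $u\in\mathcal S(\frac12)$ is continuous and satisfies $|u|\le C$ and $[Du]_{\gamma;Q_r}\le C(r)$ for $r<1$. The constants depend also on $N,k,p,\alpha$.*

*If $u_j\in\mathcal S(\kappa_j)$ with $\kappa_j\to0$ and $\mu_j\to0$, then a subsequence converges to some $w\in\mathcal M$, together with its gradients, uniformly on each $Q_r$ with $r<1$.*

*Proof.* Fix $\eta\in C_0^\infty(B_{1/2})$ with $\eta\ge0$ and $\int\eta=1$. The flux is bounded, so $t\mapsto\int u\eta\,dx$ is uniformly Lipschitz. Since $|Du|\le1$, it follows that $\operatorname{osc}u\le C$, and Theorem 2.1 applies. The Arzelà–Ascoli theorem gives convergence of the gradients and of the weighted means, hence of the functions. The weak formulation passes to the limit. ∎

**Lemma 2.4.** *Let $u\in\mathcal S(0)$ and $\ell(u)\ge\varepsilon>0$. Then $u$ is smooth in some $Q_r$. The radius $r$ and the bounds for each derivative depend only on $N,k,p,\varepsilon$ and the order of the derivative.*

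*Proof.* By Lemma 2.3, $\mu+|Du|\ge\varepsilon/2$ on a fixed cylinder. There the difference quotients of $u$ solve uniformly parabolic linear systems with Hölder continuous coefficients. The linear Schauder theory [5, 11] applies repeatedly. ∎

Let $u\in\mathcal S(\kappa)$ and $\mu\le\Lambda$, and suppose $|Du|\le\Lambda$ on $Q_r^{(\Lambda)}\subset Q_1$. Then the **rescaled solution**
$$\frac{u(rx,\Lambda^{2-p}r^2t)}{\Lambda r}\tag{2.1}$$
belongs to $\mathcal S(\kappa r^\alpha)$, with parameter $\mu/\Lambda$. When $\beta$ is fixed and $\Lambda=r^\beta$, we denote this function by $u_r$ and the cylinder by
$$P_r=B_r\times(-r^\theta,0].$$
Note that $\ell(u_r)=r^{-\beta}\ell(u)$, and that $P_r\subset Q_{1/4}$ for $r\le\frac1{16}$.

## 3. Schauder-type estimates for systems

### 3.1. The non-degenerate regime

**Lemma 3.1.** *If $u\in\mathcal S(\frac12)$ and $\ell(u)\ge\varepsilon>0$, then*
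$$|Du(z)-Du(0)|\le C\big(|x|^\alpha+|t|^{\alpha/2}\big)\quad\text{in }Q_1,$$
*where $C=C(N,k,p,\alpha,\varepsilon)$.*

*Proof.* By Lemma 2.3 there is $r_1\le\frac12$, depending only on the same quantities, such that $\mu+|Du|\ge\varepsilon/2$ in $Q_{r_1}$. We claim that a bound for $[Du]_{\sigma;Q_r}$, with $r\le r_1$ and $\sigma<\alpha$, implies a bound for $[Du]_{\sigma';Q_{r/4}}$, where $\sigma'=\min\{2\sigma,\alpha\}$. Starting from $\sigma=\gamma$, finitely many applications prove the estimate near the origin. Elsewhere it follows from $|Du|\le1$.

Fix $z_o\in Q_{r/2}$ and $s\le r/2$. Put $\xi=Du(z_o)$, $\mathbf B=\mathbf A_\mu'(\xi)$ and $b(t)=a(x_o,t)$. The eigenvalues of the symmetric matrix $\mathbf B$ are bounded above and below in terms of $p$ and $\varepsilon$. Since fields depending only on $t$ are divergence free, we have
$$\partial_tu-\operatorname{div}(b\,\mathbf BDu)=\operatorname{div}F,$$
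where
$$F=(a-b)\mathbf A_\mu(Du)+b\big[\mathbf A_\mu(Du)-\mathbf A_\mu(\xi)-\mathbf B(Du-\xi)\big].$$
The bracket is at most $C|Du-\xi|^2$. This follows from Taylor's formula if $|Du-\xi|\le\varepsilon/4$, and from boundedness otherwise. Thus $|F|\le Cs^{\sigma'}$ in $Q_s(z_o)$.

Let $h$ solve $\partial_th=\operatorname{div}(b\,\mathbf BDh)$ in $Q_s(z_o)$, with $h=u$ on the parabolic boundary. The energy estimate gives $\iint|Du-Dh|^2\le C\iint|F|^2$. Set
$$\Phi(h,\rho)=\iint_{Q_\rho(z_o)}|Dh-(Dh)_{Q_\rho(z_o)}|^2\,dx\,dt .$$
In the time variable $\int b\,dt$, the system for $h$ has constant coefficients. Therefore $\Phi(h,\rho)\le C(\rho/s)^{N+4}\Phi(h,s)$ for $\rho\le s$; see [5]. Consequently
$$\Phi(u,\rho)\le C\Big(\frac\rho s\Big)^{N+4}\Phi(u,s)+C\iint_{Q_s(z_o)}|F|^2\,dx\,dt.\tag{3.1}$$
The last term is at most $Cs^{N+2+2\sigma'}$, and $\sigma'<1$. The standard iteration lemma gives $\Phi(u,\rho)\le C\rho^{N+2+2\sigma'}$. Campanato's characterization of Hölder continuity proves the claim. ∎

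### 3.2. The degenerate regime

**Lemma 3.2.** *Let $0<\beta\le\frac1{p-1}$, and assume either*

*(a) $\beta<\beta_*$, or*

*(b) $k=1$ and $\beta<\beta_e$.*

*Then there are $\vartheta,\varepsilon\in(0,\frac1{16}]$ with the following property. Let $u\in\mathcal S(\kappa)$ with $\kappa\le\varepsilon$ and $\ell(u)\le\varepsilon$. In case (b), assume also that $|u(x,t)-u(x,t')|\le\varepsilon$ in $Q_1$. Then $u_r\in\mathcal S(\kappa r^\alpha)$ for some $r\in[\vartheta,\frac1{16}]$.*

*Proof.* We first find $\vartheta$ and $\varepsilon$ such that $|Du|\le r^\beta$ on $P_r$ for some $r\in[\vartheta,\frac1{16}]$. Suppose this fails for $\vartheta=\varepsilon=1/j$ and solutions $u_j$, for all large $j$. By Lemma 2.3, a subsequence converges to some $w\in\mathcal M$ with $Dw(0)=0$. In case (b) the limit is independent of time, hence $p$-harmonic.

In both cases, the definition of the threshold, applied with an exponent larger than $\beta$, gives $\sup_{P_r}|Dw|=o(r^\beta)$. Fix $r\le\frac1{16}$ with $\sup_{P_r}|Dw|\le\frac12r^\beta$. Then $|Du_j|\le r^\beta$ on $P_r$ for large $j$, a contradiction.

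Finally, decrease $\varepsilon$ so that $\varepsilon\le\vartheta^\beta$. Then $\mu\le r^\beta$, and (2.1) applies. ∎

Fix such $\beta,\vartheta,\varepsilon$. A **chain** for $u$ is a sequence of radii $1=r_0>r_1>\cdots$ such that
$$\vartheta\le r_{j+1}/r_j\le\tfrac1{16}\qquad\text{and}\qquad u_{r_j}\in\mathcal S(\tfrac12),$$
and which is either infinite or ends at an index $J$ with $\ell(u_{r_J})>\varepsilon$.

**Lemma 3.3.** *If $u$ has a chain, then in $Q_1$ we have*
$$|Du(z)-Du(0)|\le C\big(|x|^{\alpha_x}+|t|^{\alpha_t}\big),\tag{3.2}$$
$$|Du(z)|\le C\big(\ell(u)+|x|^\beta+|t|^\tau\big),\tag{3.3}$$
*where $\alpha_x=\min\{\alpha,\beta\}$, $\alpha_t=\min\{\frac\alpha2,\tau\}$ and $C$ is independent of $u$.*

*Proof.* Let $z\ne0$. If $z\in P_{r_j}\setminus P_{r_{j+1}}$, then
$$|Du(z)|+|Du(0)|\le2r_j^\beta\le C(|x|^\beta+|t|^\tau),$$
which gives both estimates.

Otherwise the chain is finite and $z\in P_{r_J}$. Then $|Du(z)|\le r_J^\beta\le\ell(u)/\varepsilon$, which gives (3.3). Lemma 3.1, applied to $u_{r_J}$, yields
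$$|Du(z)-Du(0)|\le Cr_J^\beta\bigg[\Big(\frac{|x|}{r_J}\Big)^\alpha+\Big(\frac{|t|}{r_J^\theta}\Big)^{\alpha/2}\bigg].$$
Both quotients are at most $1$, so the exponents can be lowered to $\alpha_x$ and $\alpha_t$. Since $\alpha_x\le\beta$ and $\theta\alpha_t\le\beta$, estimate (3.2) follows. ∎

### 3.3. Hölder continuity of the gradient

**Lemma 3.4.** *Suppose that, for some $\kappa>0$, estimate (3.2) holds uniformly for all $u\in\mathcal S(\kappa)$. Then (1.5) holds.*

*Proof.* Let $z_1,z_2\in\mathsf K$ with $t_2\le t_1$. The closure of $Q_\varrho(z_1)$ has parabolic distance at least $2\varrho$ from $\partial_{\rm par}E_T$. By Theorem 2.1, we have $\mu+|Du|\le\Lambda:=C\lambda$ on this cylinder and on $\mathsf K$.

For a small constant $c>0$, put $r=cR$ and define
$$s(t)=\frac{\Lambda^{p-2}}{r^2}\int_{t_1}^ta(x_1,t')\,dt',\qquad \tilde u(y,s(t))=\frac{u(x_1+ry,t)-u(z_1)}{\Lambda r}.$$
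The change of time is bi-Lipschitz. The function $\tilde u$ solves (1.1) with parameter $\mu/\Lambda$ and coefficient $a(x_1+ry,t)/a(x_1,t)$. This coefficient equals $1$ at $y=0$, and its Hölder constant is at most $C_1c^\alpha/C_o$. Since $\lambda^{2-p}R^2\le\varrho^2$, we can fix $c$ so that $Q_1$ corresponds to a subset of $Q_\varrho(z_1)$ and $\tilde u\in\mathcal S(\kappa)$.

Now $|s(t_2)|$ is comparable to $\lambda^{p-2}|t_1-t_2|/R^2$. If the image of $z_2$ lies in $Q_1$, then (3.2) gives (1.5). Otherwise the bracket in (1.5) is bounded below, and the gradient bound suffices. ∎

**Proof of Theorem 1.1 (i).** Take $\varepsilon$ from Lemma 3.2 (a), and let $u\in\mathcal S(\varepsilon)$. As long as $\ell(u_{r_j})\le\varepsilon$, that lemma applies to $u_{r_j}$ and provides $r_{j+1}$ with $u_{r_{j+1}}\in\mathcal S(\varepsilon)$. Thus $u$ has a chain, and Lemmas 3.3 and 3.4 conclude the proof. ∎

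### 3.4. Exponents close to two

**Proof of Theorem 1.1 (iii).** Since $\beta_*\le\frac1{p-1}$, only the lower bound needs proof. Fix $\beta\in(0,1)$. It suffices to find $r\le\frac1{16}$ such that, for $p$ near $2$, every $w\in\mathcal M$ with $Dw(0)=0$ satisfies $|Dw|\le r^\beta$ on $P_r$. Iterating this property gives (1.4).

Let $p_j\to2$, and let $w_j$ be corresponding solutions with $Dw_j(0)=0$. With $\mathbf G_j(\zeta)=|\zeta|^{p_j-2}\zeta-\zeta$ we have
$$\partial_tw_j-\Delta w_j=\operatorname{div}\mathbf G_j(Dw_j),$$
and $\mathbf G_j\to0$ uniformly on $\{|\zeta|\le1\}$. Compare $w_j$ with the caloric function having the same boundary values on $Q_{1/2}$. Along a subsequence we obtain $Dw_j\to Dh$ in $L^2(Q_{1/4})$, where $h$ is caloric in $Q_{1/2}$ and $|Dh|\le1$.

We claim that $Dh(0)=0$. Suppose instead that $|Dh(0)|=3\delta>0$. Let $\xi_\rho=(Dw_j)_{Q_\rho}$, and let $\phi(\rho)^2$ be the mean of $|Dw_j-\xi_\rho|^2$ over $Q_\rho$. If $|\xi_\rho|\ge\delta$, then
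$$|\mathbf G_j(Dw_j)-\mathbf G_j(\xi_\rho)|\le\varepsilon_j|Dw_j-\xi_\rho|,$$
with $\varepsilon_j\to0$ independent of $\rho$. The argument leading to (3.1) then gives, for a fixed small $\vartheta$ and large $j$,
$$\phi(\vartheta\rho)\le C\big(\vartheta+\vartheta^{-\frac{N+2}2}\varepsilon_j\big)\phi(\rho)\le\tfrac12\phi(\rho),\qquad |\xi_{\vartheta\rho}-\xi_\rho|\le\vartheta^{-\frac{N+2}2}\phi(\rho).$$
For a small $\rho_o$ and large $j$, we have $|\xi_{\rho_o}|\ge2\delta$ and $2\vartheta^{-(N+2)/2}\phi(\rho_o)\le\delta$. By induction, $|\xi_{\vartheta^i\rho_o}|\ge\delta$ for all $i$. This contradicts $Dw_j(0)=0$ and proves the claim.

Hence $|Dh|\le C_2r$ on $Q_{4r}$ for $r\le\frac1{16}$, with $C_2=C_2(N,k)$. Fix $r$ such that $2C_2r\le r^\beta$. Where $Dw\ne0$, a solution to (1.3) is smooth, and differentiating the system gives
$$\partial_t|Dw|^2\le\partial_i\big(c_{il}\,\partial_l|Dw|^2\big),\qquad c_{il}=|Dw|^{p-2}\Big(\delta_{il}+(p-2)\frac{D_iw\cdot D_lw}{|Dw|^2}\Big).$$
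Therefore $y_j=(|Dw_j|^2-C_2^2r^2)_+$ is a subsolution to a linear equation whose ellipticity constants are $\frac12$ and $2$ for large $j$.

Since $y_j\to0$ in $L^2(Q_{4r})$, the local maximum estimate [11] gives $\sup_{Q_{2r}}y_j\to0$. Thus $|Dw_j|\le r^\beta$ on $Q_{2r}\supset P_r$ for large $j$. Every sequence has such a subsequence, so the required property holds for $p$ near $2$. ∎

## 4. The threshold for equations

In this section $k=1$ and $p>1$.

### 4.1. Two Liouville theorems

**Lemma 4.1.** *Let $0<\beta<\min\{\beta_e,\frac1{p-1}\}$. Every entire $p$-harmonic function with $|\nabla v(x)|\le K(1+|x|)^\beta$ is affine.*

*Proof.* Choose $\beta'$ with $\beta<\beta'<\min\{\beta_e,\frac1{p-1}\}$. By Lemma 3.2 (b), every time-independent element of $\mathcal M$ has a chain for the exponent $\beta'$. For $\rho\ge1$, apply (3.3) to $(v(\rho x)-v(0))/(2^\beta K\rho^{1+\beta})$. This gives
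$$|\nabla v(x)|\le C|\nabla v(0)|+CK\rho^{\beta-\beta'}|x|^{\beta'}\quad\text{in }B_\rho .$$
Letting $\rho\to\infty$, we see that $\nabla v$ is bounded. The Hölder estimate of Lemma 2.3 on large balls now shows that $\nabla v$ is constant. ∎

**Proposition 4.2.** *Let $0<\beta<\frac1{p-1}$, and let $v$ solve (1.3) in $\mathbb R^N\times(-\infty,0]$, with $v$ and $\nabla v$ continuous. Assume that, for every point $z$,*
$$\Lambda\ge\max\{1,2|\nabla v(z)|\}\quad\Longrightarrow\quad|\nabla v|\le\Lambda\ \text{ in }Q^{(\Lambda)}_{\Lambda^{1/\beta}/4}(z).\tag{4.1}$$
*Then $v$ is independent of $t$.*

*Proof.* **Step 1: time increments.** The cylinder in (4.1) has height $\Lambda^{1/\tau}/16$. Given $z=(x,t)$ and $h>0$, put
$$\Lambda=\Lambda(z,h)=\max\{1,\,2|\nabla v(z)|,\,(32h)^\tau\}.$$
Rescaling $v-v(z)$ on that cylinder gives some $w\in\mathcal M$ with
$$|v(x,t)-v(x,t-h)|=\tfrac14\Lambda^{1+1/\beta}|w(0,-s)|,\qquad s=16h\Lambda^{-1/\tau}\le\tfrac12 .$$
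If $\Lambda=1$, this is at most $C$. If $\Lambda>1$, then $s=\frac12$ or $|\nabla w(0)|=\frac12$. In either case, Lemmas 2.3 and 2.4 give $|w(0,-s)|\le Cs$. Hence
$$|v(x,t)-v(x,t-h)|\le Ch\Lambda^{-\sigma},\qquad\sigma=\tfrac1\beta-(p-1)>0.\tag{4.2}$$

Fix $L>0$. For $s\le t\le0$, define
$$G(y,t,s)=v(y,t)-v(y,s)-L(t-s).$$
By (4.2) there are $K>1$ and $M_o>0$ such that $G\le M_o$ everywhere and
$$G(y,t,s)>0\quad\Longrightarrow\quad|\nabla v(y,t)|<K/2\ \text{ and }\ t-s<K^{1/\tau}.\tag{4.3}$$
We shall prove that $G\le0$. As $L$ is arbitrary and the argument also applies to $-v$, this proves the proposition. Assume that $G=2\delta>0$ somewhere.

**Step 2: doubling the variables.** Let
$$\mathcal D=\{(x,y,t,s):\ s\le t\le0,\ |x-y|<1,\ |\nabla v(y,t)|<K\}.$$
By (4.1), we have $|v(x,t)-v(y,t)|\le K_1|x-y|$ on $\mathcal D$, with $K_1=\max\{2K,4^\beta\}$. Put $\varphi(x)=A|x|^{p'+2}$. Choose $A$ so large that $K_1|x|-\varphi(x)$ is at most $\delta$ for all $x$, and at most $-M_o$ for $|x|\ge\frac12$. On $\mathcal D$, the function
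$$\Psi(x,y,t,s)=v(x,t)-v(y,s)-\varphi(x-y)-L(t-s)$$
satisfies
$$\Psi\le K_1|x-y|-\varphi(x-y)+G(y,t,s).$$
Its supremum $M$ over $\mathcal D$ is therefore finite, and $M\ge2\delta$.

Along a maximizing sequence $(x_j,y_j,t_j,s_j)$, we eventually have $|x_j-y_j|<\frac12$ and $G(y_j,t_j,s_j)>\delta/2$, so (4.3) applies. Consider the translates
$$v(y_j+x,t_j+t)-v(y_j,t_j),\qquad t\le0 .$$
Their gradients are locally uniformly bounded by (4.1). By Lemma 2.3, a subsequence converges locally uniformly, together with the gradients, to a solution $\bar v$.

Define $\bar\Psi$ and $\bar{\mathcal D}$ using $\bar v$. Then $\bar\Psi\le M$ on $\bar{\mathcal D}$, with equality at a point $(\bar x,0,0,\bar s)$. Here $|\bar x|\le\frac12$ and $|\nabla\bar v(0,0)|\le K/2$. Moreover $\bar s<0$, because $G(y_j,t_j,s_j)>\delta/2$. Thus this point is a local maximum of $\bar\Psi$, subject only to $t\le0$.

**Step 3: the case $\bar x=0$.** Fixing $y=0$ and $s=\bar s$, we obtain $\bar v(x,t)\le\varphi(x)+Lt$ for $t\le0$ near the origin.

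The $p$-Laplacian of $\varphi$ is continuous and vanishes at $0$. Hence $\psi=2\varphi+\frac12Lt$ is a supersolution in a small cylinder $Q_r$. On its parabolic boundary,
$$\psi-\bar v\ge\varphi+\tfrac12L|t|\ge c>0.$$
The comparison principle gives $\bar v(0,0)\le\psi(0,0)-c=-c$. This contradicts $\bar v(0,0)=0$.

**Step 4: the case $\bar x\ne0$.** Now
$$\nabla\bar v(\bar x,0)=\nabla\bar v(0,\bar s)=\nabla\varphi(\bar x)=:q\neq0 .$$
By Lemma 2.4, $\bar v$ is smooth near both points. Let $X$ and $Y$ be its Hessians at $(\bar x,0)$ and $(0,\bar s)$, and put $Z=D^2\varphi(\bar x)$ and $\mathbf B=\mathbf A_0'(q)>0$. The equation and the conditions at a maximum give
$$\operatorname{tr}(\mathbf BX)\ge L=\operatorname{tr}(\mathbf BY),$$
$$X(\zeta+\eta)\cdot(\zeta+\eta)-Y\zeta\cdot\zeta\le Z\eta\cdot\eta\qquad\text{for all }\zeta,\eta\in\mathbb R^N.$$
Taking $\eta=0$ yields $X\le Y$, and the first line then forces $X=Y$. The second line becomes
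$$2X\zeta\cdot\eta+X\eta\cdot\eta\le Z\eta\cdot\eta .$$
Since $\zeta$ is arbitrary, $X=0$. This contradicts $L>0$. ∎

### 4.2. The blow-up argument

**Proof of Theorem 1.2 (i).** Since $p$-harmonic functions solve (1.3), we have $\beta_*\le\min\{\beta_e,\frac1{p-1}\}$. For the converse, fix a positive $\beta$ below this minimum.

For $\Lambda\in(0,1]$, let $\omega(\Lambda)$ be the supremum of all $r$ with the following two properties:

- $Q_r^{(\Lambda)}\subset Q_1$;
- every $w\in\mathcal M$ with $|\nabla w(0)|\le\Lambda/2$ satisfies $|\nabla w|\le\Lambda$ on $Q_r^{(\Lambda)}$.

By Lemma 2.3, $\omega$ is bounded away from zero on each interval $[\Lambda_o,1]$ with $\Lambda_o>0$. Put $g(\Lambda)=\omega(\Lambda)\Lambda^{-1/\beta}$. If $\inf g>0$, then (1.4) holds for all $w\in\mathcal M$ with $\nabla w(0)=0$. By scaling it then holds for all bounded solutions, and we are done.

Suppose that $\inf g=0$. Choose $\Lambda_j\in[1/j,1]$ with $g(\Lambda_j)\le2\inf_{[1/j,1]}g$, and put $r_j=\omega(\Lambda_j)$. Then $g(\Lambda_j)$, $\Lambda_j$, $r_j$ and $\Lambda_j^{2-p}r_j^2=g(\Lambda_j)^2\Lambda_j^{1/\tau}$ all tend to zero. Moreover,
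$$\omega(\Lambda\Lambda_j)\ge\tfrac12r_j\Lambda^{1/\beta}\qquad\text{for }1\le\Lambda\le1/\Lambda_j.\tag{4.4}$$
For large $j$ there is $w_j\in\mathcal M$ such that $|\nabla w_j(0)|\le\Lambda_j/2$, while $|\nabla w_j|>\Lambda_j$ somewhere in $Q_{2r_j}^{(\Lambda_j)}$. Define
$$v_j(x,t)=\frac{w_j(r_jx,\Lambda_j^{2-p}r_j^2t)}{\Lambda_jr_j}.$$

For each $z\in Q_{1/2}$, the function $w_j-w_j(z)$ rescaled from $Q_{1/2}(z)$ to $Q_1$ belongs to $\mathcal M$. The definition of $\omega$ and (4.4) therefore show that $v_j$ satisfies (4.1) for $\Lambda\le1/\Lambda_j$, at all points corresponding to $Q_{1/2}$. These sets of points exhaust $\mathbb R^N\times(-\infty,0]$.

Using (4.1) at the origin and Lemma 2.3, we pass to a limit $v$ along a subsequence, with locally uniform convergence of the gradients. The limit satisfies (4.1), first when $\Lambda>2|\nabla v(z)|$, and then in general by letting $\Lambda$ decrease. It also satisfies
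$$|\nabla v(0)|\le\tfrac12,\qquad\sup_{Q_2}|\nabla v|\ge1.\tag{4.5}$$
By Proposition 4.2, $v$ is independent of time. By (4.1), $|\nabla v(x)|\le C(1+|x|)^\beta$. Lemma 4.1 shows that $v$ is affine, which contradicts (4.5). ∎

## 5. The endpoint in the super-quadratic case

In Sections 5.1 and 5.2 we assume $k=1$ and $p>2$.

### 5.1. A bound for the time derivative

Write $\partial^hw(x,t)=\frac1h\big(w(x,t)-w(x,t-h)\big)$. The essential feature of the next estimate is the factor $1$ in front of the supremum on the right.

**Lemma 5.1.** *Let $\nu\in(0,1]$, and let $w$ solve $\partial_tw=\operatorname{div}\mathbf A_\nu(\nabla w)$ in $Q_{3/4}$, with $|w|+|\nabla w|\le L$. There are $C>0$, $\gamma_1\in(0,1)$ and $h_o\in(0,\frac14]$, depending only on $N,p,L$, such that*
$$\sup_{Q_{1/4}}|\partial_tw|\le\sup_{Q_{1/2}}|\partial^hw|+Ch^{\gamma_1}\qquad\text{for }0<h\le h_o.$$

*Proof.* Since $\nu>0$, the function $w$ is smooth. Put
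$$W=(\nu^2+|\nabla w|^2)^{1/2},\qquad H=|D^2w|,\qquad f=\partial_tw,\qquad\mathbf B=\mathbf A_\nu'(\nabla w).$$
The operator $\mathcal L=\operatorname{div}(\mathbf B\nabla\,\cdot)-\partial_t$ annihilates $f$ and the components of $\nabla w$. We have $W^{p-2}I\le\mathbf B\le(p-1)W^{p-2}I$ and
$$|\nabla\mathbf B|\le CW^{p-3}H,\qquad|f|\le CW^{p-2}H,\qquad\mathcal LW^{p/2}\ge cW^{\frac{3p}2-4}H^2.\tag{5.1}$$
The last inequality holds because, for $p>2$, the Hessian of $\xi\mapsto(\nu^2+|\xi|^2)^{p/4}$ is at least $c(\nu^2+|\xi|^2)^{p/4-1}I$.

Choose a smooth $\eta$ with $0\le\eta\le1$ and $|\nabla\eta|^2\le C\eta$, equal to $1$ on $Q_{1/4}$ and vanishing near $\partial_{\rm par}Q_{1/2}$. For $\delta\in(0,1)$, let $z_1$ be a maximum point of
$$\Psi=\eta f+\delta W^{p/2}$$
on $\overline{Q_{1/2}}$. Then
$$\sup_{Q_{1/4}}f\le(\eta f)(z_1)+C\delta.\tag{5.2}$$

Assume that $(\eta f)(z_1)>\delta$. Then $\nabla\Psi=0$ and $\mathcal L\Psi\le0$ at $z_1$. At this point $\eta\nabla f=-f\nabla\eta-\delta\nabla W^{p/2}$ and $\delta/\eta<f$. Using also $W\le C$, we obtain
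$$|\mathcal L(\eta f)|=|f\mathcal L\eta+2\mathbf B\nabla\eta\cdot\nabla f|\le Cf\big(1+W^{p-3}H\big).$$
Moreover $\delta<f\le CW^{p-2}H$. This implies $H>0$ and $1\le C\delta^{-1}W^{p-3}H$. Together with (5.1), the inequality $\mathcal L\Psi\le0$ gives
$$\delta W^{\frac{3p}2-4}H^2\le C\delta^{-1}W^{2p-5}H^2 .$$
Consequently
$$W_1:=W(z_1)\ge c\,\delta^{\frac4{p-2}}.$$

By Theorem 2.1, $\nabla w$ is uniformly Hölder continuous in $Q_{5/8}$, with some exponent $\gamma$. Hence $W\le2W_1$ on $Q_r^{(2W_1)}(z_1)$ for $r=cW_1^{1/\gamma+(p-2)/2}$. This cylinder has height $cW_1^{2/\gamma}$. After rescaling, Lemma 2.4 applies with $\varepsilon=\frac12$. With $n=\frac{16}{\gamma(p-2)}$, it yields
$$|\partial_t^2w(x_1,t)|\le C\delta^{-n}\qquad\text{for }t_1-c\delta^n\le t\le t_1.$$

Now choose $\delta=h^{1/(n+1)}$. For small $h$ we have $h\le c\delta^n$, and therefore
$$(\eta f)(z_1)\le f(z_1)\le|\partial^hw(z_1)|+C\delta .$$
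The bound $(\eta f)(z_1)\le\sup_{Q_{1/2}}|\partial^hw|+C\delta$ is trivial if $(\eta f)(z_1)\le\delta$, so it holds in both cases. Insert it in (5.2), and repeat the argument for $-w$. The lemma follows with $\gamma_1=\frac1{n+1}$. ∎

### 5.2. Comparison and iteration

Put $\gamma_2=\frac1{2(N+2)}$ and $\gamma_3=\frac12\gamma_1\gamma_2$. Let $\mathcal T(\kappa,m)$ be the class of all $u\in\mathcal S(\kappa)$ such that
$$|u(x,t)-u(x,t')|\le m|t-t'|+\kappa^{\gamma_2}\quad\text{in }Q_1.$$

**Lemma 5.2.** *There is $C_3=C_3(N,p,\alpha)$ such that, for all sufficiently small $\kappa>0$, every $u\in\mathcal S(\kappa)$ satisfies*
$$|u(x,t)-u(x,t')|\le m'|t-t'|+C_3\kappa^{2\gamma_2}\quad\text{in }Q_{1/4}\tag{5.3}$$
*with $m'=C_3$. If $u\in\mathcal T(\kappa,m)$, then (5.3) holds with $m'=m+C_3\kappa^{\gamma_3}$.*

*Proof.* Put $\nu=\max\{\mu,\kappa\}$. Let $w$ solve $\partial_tw=\operatorname{div}\mathbf A_\nu(\nabla w)$ in $Q_{7/8}$, with $w=u$ on the parabolic boundary; see [4, Section 2.4] for existence. The maximum principle and Theorem 2.1 give $|w|+|\nabla w|\le L$ in $Q_{3/4}$, with $L$ depending only on $N,p,\alpha$.

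Since $p>2$, the map $\mu\mapsto\mathbf A_\mu(\xi)$ is uniformly Lipschitz for $|\xi|\le1$. Hence
$$|a\mathbf A_\mu(\nabla u)-\mathbf A_\nu(\nabla u)|\le C\kappa.$$
Test the difference of the two equations with $u-w$, using Steklov averages. The monotonicity of $\mathbf A_\nu$ gives
$$\sup_t\int_{B_{7/8}}|u-w|^2dx+\iint_{Q_{7/8}}|\nabla u-\nabla w|^p\,dx\,dt\le C\kappa\iint_{Q_{7/8}}|\nabla u-\nabla w|\,dx\,dt .$$
By Young's inequality, the left-hand side is at most $C\kappa^{p'}\le C\kappa$. In $Q_{3/4}$, the function $u-w$ is uniformly bounded and uniformly Lipschitz in $x$. It follows that
$$\sup_{Q_{3/4}}|u-w|\le C\kappa^{\frac1{N+2}}=C\kappa^{2\gamma_2}.\tag{5.4}$$

Lemma 5.1 with $h=h_o$ gives $|\partial_tw|\le C$ in $Q_{1/4}$. With (5.4), this proves the first assertion.

If $u\in\mathcal T(\kappa,m)$, take $h=\kappa^{\gamma_2/2}$. By (5.4), $|\partial^hw|\le m+C\kappa^{\gamma_2/2}$ in $Q_{1/2}$. Lemma 5.1 then gives $|\partial_tw|\le m+C\kappa^{\gamma_3}$ in $Q_{1/4}$. Another application of (5.4) finishes the proof. ∎

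**Proof of Theorem 1.2 (ii).** Let $\beta=\frac1{p-1}$. By Theorem 2.2 (a), $\beta<\beta_e$, so we can take $\vartheta$ and $\varepsilon$ from Lemma 3.2 (b). For this exponent,
$$u_r(x,t)=r^{-p'}u(rx,r^{p'}t),$$
and the rescaling preserves Lipschitz constants in time.

Fix $\rho=\min\{\frac14,\frac{\varepsilon}{3C_3}\}$. Then choose $\kappa\le\varepsilon$ so small that Lemma 5.2 applies to all smaller positive parameters and
$$\kappa^{\gamma_2}\le\frac\varepsilon3,\qquad C_3\kappa^{\gamma_3}\sum_{i=0}^\infty16^{-i\alpha\gamma_3}\le\frac\varepsilon3,\qquad C_3\kappa^{\gamma_2}\le\min\{\rho,\vartheta^{p'+\alpha\gamma_2}\}.\tag{5.5}$$

We claim that every $u\in\mathcal T(\kappa,\varepsilon/3)$ has a chain such that $u_{r_j}\in\mathcal T(\kappa_j,m_j)$, where
$$\kappa_j=\kappa r_j^\alpha,\qquad m_j=\frac\varepsilon3+C_3\sum_{i<j}\kappa_i^{\gamma_3}\le\frac{2\varepsilon}3 .$$
Suppose that $r_j$ has been constructed and $\ell(u_{r_j})\le\varepsilon$. The oscillation of $u_{r_j}$ in time is at most $m_j+\kappa_j^{\gamma_2}\le\varepsilon$. Lemma 3.2 (b) gives $r\in[\vartheta,\frac1{16}]$ such that $u_{r_{j+1}}\in\mathcal S(\kappa_{j+1})$ for $r_{j+1}=rr_j$.

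Since $P_r\subset Q_{1/4}$, Lemma 5.2 gives
$$|u_{r_{j+1}}(x,t)-u_{r_{j+1}}(x,t')|\le m_{j+1}|t-t'|+C_3\vartheta^{-p'}\kappa_j^{2\gamma_2}\quad\text{in }Q_1.$$
By (5.5), the last term is at most $(\vartheta^\alpha\kappa_j)^{\gamma_2}\le\kappa_{j+1}^{\gamma_2}$. This proves the claim. Lemma 3.3 therefore gives (3.2) on $\mathcal T(\kappa,\varepsilon/3)$.

Now let $u\in\mathcal S(\kappa)$ be arbitrary. By the first assertion of Lemma 5.2 and by (5.5), the function $\rho^{-1}u(\rho x,\rho^2t)$ belongs to $\mathcal T(\kappa,\varepsilon/3)$. Thus $u$ satisfies (3.2) in $Q_\rho$, and then in $Q_1$, because $|\nabla u|\le1$. Lemma 3.4 concludes the proof, since $\tau(\frac1{p-1})=\frac1p$. ∎

### 5.3. The explicit exponent

**Proof of Theorem 1.2 (iii).** Together with the gradient bound, (1.5) implies (1.6) whenever $\alpha_x=\alpha_o$ and $\alpha_t\ge\alpha_o/2$. For $p>2$ these conditions hold by part (ii). For $p=2$ we have $\beta_*=1$, and we take $\beta=\alpha$ in Theorem 1.1 (i).

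Let $N=2$ and $1<p<2$, and let $v$ be $p$-harmonic. Rotating $|\nabla v|^{p-2}\nabla v$ by a right angle gives, locally, the gradient of a $p'$-harmonic function. Apply Theorem 2.2 (b) to that function, with $s=\frac1{p'-1}=p-1$. We obtain $\beta_e\ge b/s$.

Put $y=12s/(1+s)^2\in(0,3)$. Then
$$\frac{6b}{1+s}=1+\sqrt{1+y}>y,$$
so $\beta_e>\frac2{1+s}=\frac2p$. Also $\frac2p<\frac1{p-1}$. By part (i), Theorem 1.1 (i) applies with $\beta=\frac2p>1$. Since $\tau(\frac2p)=\frac12$, it gives $\alpha_x=\alpha$ and $\alpha_t=\frac\alpha2$.

Optimality follows from Theorem 1.1 (ii), proved next, and from $\beta_*\le\frac1{p-1}$. ∎

## 6. Optimality

**Proof of Theorem 1.1 (ii).** The explicit examples below are scalar. Adding zero components gives examples for every $k$.

**The exponents $\alpha$ and $\alpha/2$.** On $B_1\times(-1,1)$, put
$$\psi=(x_1^2+|t|)^{1/2},\qquad u=x_1(1+\psi^\alpha),\qquad J=2+\tfrac12\operatorname{sign}(t)\,\psi^\alpha .$$
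Then $\partial_tu=\partial_{x_1}J$, $1\le J\le3$, and
$$1\le\partial_{x_1}u=1+\psi^\alpha+\alpha x_1^2\psi^{\alpha-2}\le4 .$$
The $x_1$-derivatives of $J$ and $\partial_{x_1}u$ are bounded by $C|x_1|^{\alpha-1}$. Both functions are therefore $\alpha$-Hölder continuous in $x$, uniformly in $t$. Thus $a=J/|\mathbf A_\mu(\nabla u)|$ satisfies (1.2), and $u$ solves (1.1). However,
$$\partial_{x_1}u(x,0)=1+(1+\alpha)|x_1|^\alpha,\qquad\partial_{x_1}u(0,t)=1+|t|^{\alpha/2}.$$
Note also that $\partial_tu$ is unbounded near the origin.

**The exponent $\beta_*$.** It remains to consider $\beta_*<\beta<1$. If $\beta>\frac1{p-1}$, the solution $w=t+|x_1|^{p'}/p'$ to (1.3) has a gradient that is not $\beta$-Hölder continuous.

Otherwise we may decrease $\beta$ and assume $\beta_*<\beta<\frac1{p-1}$. By the definition of $\beta_*$, there is a bounded solution $w$ with $Dw(0)=0$ that violates (1.4). Suppose that $Dw(\cdot,t)$ were $\beta$-Hölder continuous near the origin, with a constant $K$ independent of $t$.

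For a standard mollifier $\eta_r$ supported in $B_r$, put $\xi(t)=\int Dw(x,t)\eta_r(x)\,dx$. For small $r$, the system gives
$$|\xi(0)|\le Kr^\beta,\qquad|\xi'(t)|\le Cr^{-2}\big(|\xi(t)|+2Kr^\beta\big)^{p-1}.$$
Hence $|\xi(t)|\le2Kr^\beta$ for $-cr^\theta\le t\le0$, with $c>0$ independent of $r$. It follows that $|Dw|\le4Kr^\beta$ on $B_r\times(-cr^\theta,0]$. This is (1.4), a contradiction. ∎

## 7. Application to doubly non-linear equations

The Schauder estimate is applied in [4, Section 6] to
$$\partial_tu^q-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=0.\tag{7.1}$$
Theorem 1.2 makes the resulting gradient Hölder exponent explicit.

**Corollary 7.1.** *Let $q>0$, and suppose that $p\ge2$, or that $N=2$ and $p>1$. Let $\sigma\in(0,1)$ with $\sigma\le\frac1{p-1}$. If $u$ is a weak solution to (7.1) in $Q_1$ with $K^{-1}\le u\le K$, then*
$$[\nabla u]_{\sigma;Q_{1/2}}\le C(N,p,q,K,\sigma).$$
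*In particular, $\sigma=\frac1{p-1}$ is allowed for $p>2$.*

*Proof.* By [4, Theorem 6.8], such a solution is locally Lipschitz with respect to the parabolic distance, with constants depending only on $N,p,q,K$ and the subdomain. The function $v=u^q$ solves (1.1) with $\mu=0$ and $a=q^{1-p}u^{(p-1)(1-q)}$. This coefficient satisfies (1.2) in $Q_{3/4}$ with $\alpha=\sigma$. Apply Theorem 1.2 (iii) to $v$, and use $\nabla u=q^{-1}u^{1-q}\nabla v$. ∎
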